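\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\RR}{{\mathcal R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The Paley-Wiener theorem and the Poisson transform]{The Paley-Wiener theorem and the Poisson transform on harmonic and negatively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a harmonic Hadamard manifold of purely exponential volume growth, for example a negatively curved one or a Damek-Ricci space. We prove the Paley-Wiener theorem for the Fourier transform on $X$, and a support theorem for the horospherical transform on $L^p(X)$, $1\leq p<2$. We also prove an analogue of Helgason's conjecture: every eigenfunction of the Laplacian, with any complex eigenvalue and no growth condition, is the Poisson transform of a unique series on $\partial X$ whose coefficients grow like those of a hyperfunction.

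Part of the theory needs neither harmonicity nor symmetry. On every Hadamard manifold of bounded geometry with $K\leq -1$, we obtain the same description of all eigenfunctions with sufficiently large positive eigenvalue. On these manifolds we also show that the exponential type of the Fourier transform, defined by Martin kernels, equals the radius of the support.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Riemannian manifold is called {\it harmonic} if its volume density in polar coordinates about each point depends only on the radius. Lichnerowicz conjectured that such a manifold is flat or locally symmetric of rank one. Szab\'o proved this in the compact simply connected case \cite{Sz}, and Damek and Ricci found noncompact counterexamples \cite{DR}.

\medskip

Helgason's Fourier analysis on symmetric spaces of noncompact type begins with an inversion formula and a Plancherel formula. These were extended to Damek-Ricci spaces by Astengo, Camporesi and Di Blasio \cite{ACD}, to negatively curved harmonic manifolds by Biswas \cite{Bi}, and to harmonic manifolds of purely exponential volume growth by Biswas, Knieper and Peyerimhoff \cite{BKP}. The deeper part of the theory consists of the Paley-Wiener and support theorems \cite{He1}, and of Helgason's conjecture that all eigenfunctions are Poisson transforms of hyperfunctions. The conjecture was proved in rank one in \cite{He2} and in general in \cite{K6}.

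\medskip

The proofs of these results use a compact group acting transitively on the boundary, which a nonsymmetric Damek-Ricci space does not have. On Damek-Ricci spaces, the necessity of the Paley-Wiener conditions was shown in \cite{ACD}; see also \cite{AD}, and \cite{Br} for harmonic manifolds. Camporesi proved sufficiency for biradial functions \cite{Ca}. Eigenfunctions have been represented as Poisson transforms under size conditions \cite{DK}, \cite{KRS}. In general pinched negative curvature, the theorems of Anderson-Schoen \cite{AS} and Ancona \cite{An} represent the {\it positive} eigenfunctions.

\medskip

Our aim is to prove the three theorems without a group. Let $X$ be a Hadamard manifold (complete, simply connected, $K\leq0$) of dimension $n\geq2$. We say that $X$ is

\medskip

\noindent {\it of type (H)} if it is harmonic and has purely exponential volume growth;

\noindent {\it of type (N)} if $K\leq-1$ and the curvature tensor and each of its covariant derivatives are bounded.

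\medskip

Type (H) includes the manifolds of \cite{Bi} and all Damek-Ricci spaces. Type (N) includes, after scaling, the universal cover of every closed negatively curved manifold.

Fix $o\in X$, and write $r=d(o,\cdot)$ and $B(R)=\{r<R\}$. Identify $\partial X$ with $T^1_oX$, and let $d\xi$ be the visibility probability measure. An unadorned $\|\cdot\|$ denotes the norm of $L^2(\partial X,d\xi)$. Let $B_\xi$ be the Busemann function at $\xi$ which vanishes at $o$. In type (H), let $2\rho>0$ be the mean curvature of horospheres. The Fourier transform is then
$$
\tilde f(\lambda,\xi)=\int_X f(x)e^{(-i\lambda-\rho)B_\xi(x)}\,dx .
$$

\begin{theorem}\label{pw}
Let $X$ be of type (H) and $R>0$. The Fourier transform is a bijection from the smooth functions supported in $\overline{B(R)}$ onto the entire functions $\psi:\C\to L^2(\partial X)$ such that:

\noindent (1) $\|\psi(\lambda)\|\leq C_j(1+|\lambda|)^{-j}e^{R|\Im\lambda|}$ for every $j\geq0$.

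\noindent (2) For every $x\in X$, the integral $\int_{\partial X}\psi(\lambda,\xi)e^{(i\lambda-\rho)B_\xi(x)}d\xi$ is even in $\lambda$.
\end{theorem}

\begin{theorem}\label{support}
Let $X$ be of type (H), $R\geq0$, and $f\in L^p(X)$ with $1\leq p<2$. Suppose that the integral of $f$ over the horosphere $\{B_\xi=t\}$ vanishes for almost all $(t,\xi)$ with $t<-R$. Then $f=0$ almost everywhere outside $B(R)$.
\end{theorem}

To treat eigenfunctions we define an operator $P$ and a Poisson kernel $e$ for both types. In type (H), take $\Im\lambda\geq0$ and put
$$
P=\Delta+\rho^2+\lambda^2,\qquad e(x,\xi)=e^{(i\lambda-\rho)B_\xi(x)} .
$$
Every complex eigenvalue arises in this way. In type (N), take $\sigma>0$, let $G$ be the kernel of $(\sigma^2-\Delta)^{-1}$, and put
$$
P=\Delta-\sigma^2,\qquad e(x,\xi)=\lim_{y\to\xi}G(x,y)/G(o,y).
$$
This is the Martin kernel. In both cases let $\EE=\{u\in C^\infty(X):Pu=0\}$, and define the Poisson transform and its transpose by
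$$
\PP T(x)=\int_{\partial X}e(x,\xi)T(\xi)\,d\xi,\qquad \FF f(\xi)=\int_Xe(x,\xi)f(x)\,dx .
$$
We add the parameter as a subscript when necessary. In type (H), $\FF_\lambda f=\tilde f(-\lambda,\cdot)$.

\begin{theorem}\label{poisson}
Let $X$ be of type (H) and $\Im\lambda\geq0$, or let $X$ be of type (N) and $\sigma\geq\sigma_0$, where $\sigma_0=\sigma_0(X)$ is sufficiently large. Then $L^2(\partial X)$ has an orthonormal basis $(Y_j)_{j\geq1}$ such that
$$
(a_j)\longmapsto\sum_j a_j\,\PP Y_j
$$
is a bijection onto $\EE$ from the space of sequences satisfying
\begin{equation}\label{hyper}
|a_j|\leq C_\epsilon\exp\big(\epsilon j^{1/(n-1)}\big)\quad\hbox{for every }\epsilon>0 .
\end{equation}
The series converges in $C^\infty(X)$.
\end{theorem}

For spherical harmonics ordered by degree, (\ref{hyper}) is exactly the condition that defines hyperfunctions on the sphere. Our $Y_j$ are the singular vectors of $\PP:L^2(\partial X)\to L^2(B(1))$, and in general they depend on the eigenvalue. On a rank one symmetric space they can be taken to be spherical harmonics.

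\begin{theorem}\label{type}
Let $X$ be of type (N), and let $f\in L^2(X)$ be nonzero and compactly supported. Then
$$
\limsup_{\sigma\to\infty}\frac1\sigma\log\|\FF_\sigma f\|_\infty=\max\{r(x):x\in\operatorname{supp}f\}.
$$
\end{theorem}

To our knowledge, Theorems \ref{pw}--\ref{poisson} are new already for nonsymmetric Damek-Ricci spaces. We do not know whether the lower bound on $\sigma$ in Theorem \ref{poisson} can be removed.

\medskip

In place of separation of variables we use one inequality: the Laplacians of the spheres about $o$ need not commute, but by convexity their quadratic forms decrease exponentially with the radius. Several of the devices used to exploit this are borrowed. The approach to support theorems through the wave equation is due to Lax and Phillips \cite{LP}. S\'a Barreto \cite{Sa} combined exponential null coordinates, Carleman estimates and Tataru's theorem to treat asymptotically hyperbolic manifolds; see also \cite{GS}, \cite{IK}. We follow that outline, but without the smooth compactification on which it relies. The monotone quantity of section 6 is a variant, with complex weights, of the one in Kato's proof of Rellich's theorem \cite{Ka}. Our choice of basis follows Bergman's idea of doubly orthogonal systems.

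\medskip

Section 2 collects background material, and section 3 writes the Laplacian as an operator-valued ordinary differential operator. In section 4 we estimate Green functions near infinity. Theorems \ref{pw} and \ref{support} are proved in section 5, Theorem \ref{poisson} in section 6, and Theorem \ref{type} in section 7.

\section{Preliminaries}

\subsection{Convexity}

Harmonic manifolds are Einstein, so in both types $-b^2\leq K\leq0$ for some $b>0$.

\begin{lemma}\label{convex}
There is $a\in(0,1]$ such that every Busemann function and every distance function $h$ satisfies $\nabla^2h\geq a$ on $(\nabla h)^\perp$. Consequently, for a unit speed geodesic $\gamma$ and $t\geq0$,
\begin{equation}\label{angle}
1+(h\circ\gamma)'(0)\leq2\exp\big(a(h(\gamma(t))-h(\gamma(0))-t)\big).
\end{equation}
\end{lemma}

\noindent{\bf Proof:} In type (N), Hessian comparison gives $a=1$. In type (H) the geodesic flow is Anosov for the Sasaki metric \cite{Kn}. So there is $t_0\geq1$ such that $|Y(t_0)|\leq|Y(0)|/2$ for every stable Jacobi field $Y$. Since $K\leq0$, the function $|Y|$ is convex, and hence $-|Y|'(0)\geq|Y(0)|/(2t_0)$. This is the Hessian bound for Busemann functions, with $a=1/(2t_0)$. It passes to distance functions because $d(\cdot,y)-B_\xi$ attains its minimum along the ray from $y$ directed away from $\xi$.

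The function $z=e^{ah\circ\gamma}$ now satisfies $z''\geq a^2z$. Hence
$$
z(t)\geq z(0)\big(\cosh at+(h\circ\gamma)'(0)\sinh at\big),
$$
which implies (\ref{angle}). $\diamond$

\subsection{Harmonic manifolds}\label{harm}

Let $X$ be of type (H). The following facts are taken from \cite{Bi}, \cite{BKP}; those on the $c$-function go back to \cite{BX}.

Let $A(r)$ be the area of a sphere of radius $r$, and put $q=(A^{1/2})''/A^{1/2}-\rho^2$. There are $A_\infty,c_0>0$ such that, as $r\to\infty$,
\begin{equation}\label{density}
|Ae^{-2\rho r}-A_\infty|+|A'/A-2\rho|+|q|=O(e^{-c_0r}).
\end{equation}
Let $\phi_\lambda=\phi_{-\lambda}$ be the regular solution of $u''+(A'/A)u'+(\lambda^2+\rho^2)u=0$ with $\phi_\lambda(0)=1$. The mean of $e^{(i\lambda-\rho)B_\xi(x)}$ is $\phi_\lambda(r)$, whether it is taken over $\xi\in\partial X$ or over $x$ in the sphere of radius $r$ about $o$. For $f\in C_c^\infty(X)$,
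\begin{equation}\label{proj}
\int_{\partial X}\tilde f(\lambda,\xi)e^{(i\lambda-\rho)B_\xi(x)}d\xi=\int_Xf(y)\phi_\lambda(d(x,y))\,dy .
\end{equation}
Integrating (\ref{proj}) over $\lambda>0$ against $C_0|c(\lambda)|^{-2}d\lambda$ gives $f(x)$. The Fourier transform extends to an isometry of $L^2(X)$ into $L^2((0,\infty)\times\partial X,C_0|c|^{-2}d\lambda\,d\xi)$. By conjugation the same is true for $\lambda<0$.

If $k\in C_c^\infty(B(\eta))$ is radial, then $\tilde k(\lambda,\xi)=\hat k(\lambda)$ is even in $\lambda$ and independent of $\xi$. It is the Euclidean Fourier transform of a smooth function supported in $[-\eta,\eta]$. The convolution $f*k(x)=\int f(y)k(d(x,y))dy$ has Fourier transform $\tilde f\hat k$, and it is radial if $f$ is.

\medskip

For $\Im\lambda\geq0$, the usual Volterra iteration and (\ref{density}) give a solution $\Phi_\lambda$ of the radial equation, continuous in $\lambda$, with
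\begin{equation}\label{jost}
\Phi_\lambda(r)=e^{(i\lambda-\rho)r}(1+O(e^{-c_0r})),\qquad \Phi_\lambda'/\Phi_\lambda=i\lambda-\rho+O(e^{-c_0r})
\end{equation}
as $r\to\infty$, uniformly in $\lambda$. Likewise $\phi_0=O((1+r)e^{-\rho r})$, and $\phi_{i\beta}=O(e^{(\beta-\rho)r})$ for $\beta>0$. For real $\lambda\neq0$ we have $\phi_\lambda=c(\lambda)\Phi_\lambda+c(-\lambda)\Phi_{-\lambda}$ and $c(-\lambda)=\overline{c(\lambda)}$.

The function $1/c(-\lambda)$ is holomorphic for $\Im\lambda>0$. On $\Im\lambda\geq0$ it is continuous and bounded by $C|\lambda|(1+|\lambda|)^n$. It follows that the Wronskian
$$
W(\lambda)=A(\Phi_\lambda\phi_\lambda'-\Phi_\lambda'\phi_\lambda)=-2i\lambda A_\infty c(-\lambda)
$$
has no zero in $\Im\lambda\geq0$; at $\lambda=0$ this holds by continuity. We put
$$
G(x,y)=\Phi_\lambda(d(x,y))/W(\lambda).
$$
Thus in both types $G$ is symmetric, $P_xG(x,y)=-\delta_y$, and $G(x,y)/G(x,o)\to e(y,\xi)$ as $x\to\xi$ along a ray from $o$. We write $Gf=\int G(\cdot,y)f(y)dy$.

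\subsection{Unique continuation}

We use three known results, valid on any smooth Hadamard manifold. In the first two, $u\in\EE$ and the constants do not depend on $u$.

\medskip

\noindent (U1) For $0<\epsilon<R$ there are $C$ and $\tau\in(0,1)$ such that
$$
\|u\|_{L^2(B(R))}\leq C\|u\|_{L^2(B(\epsilon))}^\tau\|u\|_{L^2(B(R+1))}^{1-\tau}.
$$

\noindent (U2) There are $\epsilon,\tau,C>0$ such that, for every $k$, if $u$ vanishes to order $k$ at $o$ then $\|u\|_{L^2(B(\epsilon))}\leq Ce^{-\tau k}\|u\|_{L^2(B(1))}$.

\medskip

\noindent (U3) Let $U$ solve $U_{tt}=(\Delta+\kappa)U$ on $\R\times X$, where $\kappa$ is a constant. If $U$ vanishes on $(-T,T)\times\Omega$ with $\Omega$ open, then $U(0,\cdot)$ vanishes on $\{d(\cdot,\Omega)<T\}$.

\medskip

The first two follow from monotonicity of the frequency function \cite{GL}, applied to the real and imaginary parts of a harmonic function $u(x)e^{\mu t}$ on $X\times\R$. The third is the global form of Tataru's theorem \cite{Ta}. It applies to solutions in $C(\R,L^2(X))$ by mollification in $t$.

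\section{The Laplacian in polar coordinates}

Write the volume element as $J(r,\theta)\,dr\,d\theta$, where $\theta\in T^1_oX=\partial X$. Let $\nabla^T$ be the gradient along the sphere of radius $r$, and put
$$
\ell(w)=\ell_r(w)=\int_{\partial X}|\nabla^Tw|^2d\theta .
$$
Let $L=L_r\geq0$ be the differential operator on $L^2(\partial X)$ with this quadratic form. We write $\dot\ell$ for the derivative of the form with respect to $r$.

\begin{prop}\label{polar}
If $w=J^{1/2}u$ and $V=-J^{1/2}\Delta J^{-1/2}$, then $J^{1/2}\Delta u=w''-Lw-Vw$. Moreover
\begin{equation}\label{mono}
\dot\ell\leq-2a\ell .
\end{equation}
\end{prop}

\noindent{\bf Proof:} The operators $J^{1/2}\Delta J^{-1/2}$ and $\partial_r^2-L$ are real, are symmetric for $dr\,d\theta$, and have the same principal symbol. So they differ by a function, which we find by applying both to $1$. The derivative in $r$ of the metric on the sphere is $2\nabla^2r$, so (\ref{mono}) follows from Lemma \ref{convex}. $\diamond$

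\begin{lemma}\label{bounded}
In type (N), the tensors $\nabla^kr$ and $\nabla^k\log J$ are bounded on $\{r\geq1\}$ for each $k\geq1$. In particular $V$ and its derivatives are bounded there.
\end{lemma}

\noindent{\bf Proof:} We treat first $h=r$ and then $h=\log J$, each by induction on $k$. For $h=r$ the cases $k\leq2$ follow from comparison. Otherwise put $Q=\nabla^kh$, and differentiate $k$ times the identity $|\nabla r|^2=1$ or $\langle\nabla r,\nabla\log J\rangle=\Delta r$. After commuting derivatives we obtain
$$
\nabla_{\partial_r}Q+\sum_{i=1}^k(\nabla^2r)_iQ=O(1),
$$
where $(\nabla^2r)_i$ acts on the $i$-th index. Indeed, all other terms involve only curvature and tensors that have already been bounded. The operator $\sum_i(\nabla^2r)_i$ vanishes on the purely radial component and is at least $1$ on its orthogonal complement. The purely radial component $\partial_r^kh$ equals $0$ or $\partial_r^{k-1}\Delta r$, so it is bounded. Thus $\frac12\partial_r|Q|^2\leq-|Q|^2+C|Q|+C$, and $Q$ is bounded. $\diamond$

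\medskip

In type (H), $V=\rho^2+q$ and we put $\sigma=-i\lambda$. In type (N) we put $q=V$. In both cases $\Re\sigma\geq0$, and $Pu=0$ becomes
\begin{equation}\label{ode}
w''=(L+\sigma^2+q)w .
\end{equation}
We measure the size of a solution by $N(r)=(\|w\|^2+\|w'\|^2+\ell(w))^{1/2}$.

\section{Green functions and Poisson kernels}

The next proposition gives a rate of convergence to the Poisson kernel. In type (N) it is essential that the rate does not deteriorate as $\sigma\to\infty$.

\begin{prop}\label{green}
Put $g=G(\cdot,o)$, and in type (N) assume that $\sigma$ is sufficiently large. There is $\alpha>0$ such that:

\noindent (1) For $r\geq2$, $|J^{1/2}g|+|\nabla(J^{1/2}g)|\leq Ce^{-(\Re\sigma-\delta_0)r}$.

\noindent (2) For each $R$ there are $R_1,C_R$ such that $|\nabla(G(\cdot,y)/g)|\leq C_Re^{-\alpha r}$ for $r\geq R_1$ and $y\in B(R)$.

In type (H), $\delta_0=0$. In type (N), $\alpha=1/2$, $\delta_0=O(1/\sigma)$, $C=O(\sigma^{n+1})$, $\log C_R=O(\sigma)$, and $R_1$ is independent of $\sigma$.
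\end{prop}

\noindent{\bf Proof:} Applying (\ref{angle}) to $h=d(\cdot,y)$ along the geodesic from $x$ to $o$ gives $|\nabla d(\cdot,y)-\nabla r|\leq2e^{a(R-r)}$. In type (H), both assertions follow from this, (\ref{density}) and (\ref{jost}).

Let $X$ be of type (N). For the rest of the proof, constants are independent of $\sigma$. Suppose that $\Xi=-\sigma r+\Xi_1$, where $\nabla\Xi_1$ and $\nabla^2\Xi_1$ are bounded, and put $\DD=\Delta+2\langle\nabla\Xi,\nabla\cdot\rangle$. For a real function $h$ and $Q=|\nabla h|^2$, Bochner's formula gives
$$
\tfrac12\DD Q\geq|\nabla^2h|^2+2\sigma|\nabla^Th|^2-CQ+\langle\nabla\DD h,\nabla h\rangle .
$$
Since $2\sigma h_r=\Delta h-\DD h+O(Q^{1/2})$, we also have
$2\sigma h_r^2\leq C\sigma^{-1}(|\nabla^2h|^2+(\DD h)^2+Q)$. Hence, for large $\sigma$,
\begin{equation}\label{bochner}
\tfrac12\DD Q\geq(2\sigma-C)Q+\langle\nabla\DD h,\nabla h\rangle-C\sigma^{-1}(\DD h)^2 .
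\end{equation}

We first construct a reference solution. Take $\Xi=-\sigma r-\frac12\log J$, so that $Pe^\Xi=-Ve^\Xi$. For $t\in[0,1]$ consider, on $1\leq r\leq T$, the problem
$$
\DD v=tVv,\qquad v|_{r=1}=1,\qquad v_r|_{r=T}=0 .
$$
Let $M=1+\sup_{r\geq1}|V|$. Since $\DD e^{\mu r}=(\mu^2-2\sigma\mu)e^{\mu r}$, the functions $e^{\pm M(r-1)/\sigma}$ are a positive strict supersolution and a subsolution when $\sigma^2\geq M$. So there is a unique solution $v=e^\psi$. It depends continuously on $t$ in $C^1$, and $|\psi|\leq M(r-1)/\sigma$.

Put $Q=|\nabla\psi|^2$. On $r=1$ we have $Q\leq M^2/\sigma^2$. On $r=T$ we have $Q_r=-2\nabla^2r(\nabla\psi,\nabla\psi)\leq-2Q$, so a positive maximum is not attained there. At an interior maximum with $Q\leq1$, the equation $\DD\psi=tV-Q$ and (\ref{bochner}) give
$$
(2\sigma-C)Q\leq CQ^{1/2}+C/\sigma .
$$
Thus $\max Q\leq1$ implies $\max Q\leq C/\sigma^2$. As $Q=0$ for $t=0$, continuity gives $|\nabla\psi|\leq C/\sigma$ for $t=1$.

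Letting $T\to\infty$ along a subsequence, we obtain a solution
$$
g_0=J^{-1/2}e^{-\sigma r+\psi}
$$
of $Pg_0=0$ on $r\geq1$, with $|\psi|\leq M(r-1)/\sigma$ and $|\nabla\psi|\leq C/\sigma$. Interior elliptic estimates for $\psi$ on balls of radius $1/\sigma$ give $|\nabla^2\psi|\leq C$ for $r\geq2$.

Now take $\Xi=\log g_0$. For $y\in B(R)$ the function $Z_y=G(\cdot,y)/g_0$ satisfies $\DD Z_y=0$ on $r\geq R+1$. Both $G(\cdot,y)$ and $g_0$ tend to zero at infinity. By the maximum principle for $P$, the values of $Z_y$ therefore lie between its extreme values on $r=R+1$. Comparison with the Green functions of constant curvature $0$ and $-b^2$ shows that these lie in $[e^{-C\sigma},e^{C\sigma}]$, where $C$ depends on $R$.

Interior estimates now bound $Q=|\nabla Z_y|^2$ by $e^{C\sigma}$ on $r\geq R+2$. By (\ref{bochner}), $(\DD-3\sigma)Q\geq0$. On the other hand, $(\DD-3\sigma)e^{-r}\leq0$ and $(\DD-3\sigma)r\leq0$. Comparing $Q$ with $e^{C'\sigma-r}+\epsilon r$ and letting $\epsilon\to0$, we get $Q\leq e^{C'\sigma-r}$. Since $G(\cdot,y)/g=Z_y/Z_o$, this proves (2).

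Finally, Euclidean comparison gives $g\leq C\sigma^ng_0$ on $r=1$, and hence on $r\geq1$. Together with $|\nabla\log g|\leq C\sigma$ for $r\geq2$, this proves (1). $\diamond$

\medskip

Let $f\in L^2(B(R))$, $u=Gf$ and $F=\FF f$. Then $(u/g)(r,\theta)\to F(\theta)$. Integrating (2) along rays and using (1), we find, after enlarging $C_R$,
\begin{equation}\label{far}
N(r)\leq Ce^{-(\Re\sigma-\delta_0)r}\big(\|F\|_\infty+C_Re^{-\alpha r}\|f\|_2\big),\qquad r\geq R_1 .
\end{equation}
The points $(r,\theta)$ and $(r,\theta')$ are joined in their sphere by a path of length at most $Ce^{br}|\theta-\theta'|$. So (2) also gives
\begin{equation}\label{holder}
\|F\|_{C^\beta}\leq C_R\|f\|_2,\qquad\beta=\alpha/(\alpha+b).
\end{equation}

\begin{prop}\label{inj}
The Poisson transform is injective on $L^2(\partial X)$.
\end{prop}

\noindent{\bf Proof:} In type (N), $\partial X$ is the minimal Martin boundary of $P$ \cite{An}, and the assertion follows from uniqueness in Martin's representation.

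In type (H), write $B=B_\xi(r,\theta)$ and $h=e^{(i\lambda-\rho)B}$, and put
$$
k_r(\theta,\xi)=A(r)(\Phi_\lambda h_r-\Phi_\lambda'h).
$$
Then $\int k_r\,d\theta=W(\lambda)$. We have $0\leq r+B\leq2r$, and (\ref{angle}) gives $1-\partial_rB\leq2e^{-a(r+B)}$. So (\ref{jost}) yields, for some $\kappa>0$,
$$
|k_r|\leq CA(r)e^{-(\rho+2\kappa)(r+B)} .
$$
Moreover
$$
A(r)\int e^{-(\rho+\kappa)(r+B)}d\theta=A(r)e^{-(\rho+\kappa)r}\phi_{i\kappa}(r)\leq C.
$$
Thus $\int|k_r|d\theta$ is bounded. Where $|\theta-\xi|\geq\epsilon$, (\ref{angle}) gives $B\geq r-C_\epsilon$, so the integral of $|k_r|$ over that set tends to zero. Hence $\int k_r(\theta,\xi)\chi(\theta)d\theta\to W(\lambda)\chi(\xi)$ uniformly in $\xi$, for each continuous $\chi$.

If $\PP T=0$, then $\int k_r(\theta,\xi)T(\xi)d\xi=0$. Since $W(\lambda)\neq0$, we get $\int\chi T=0$ for every $\chi$. $\diamond$

\section{The support theorem and the Paley-Wiener theorem}

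In this section $X$ is of type (H), and $H=-\Delta-\rho^2\geq0$.

\subsection{The radiation field}

By the Plancherel formula,
$$
\RR f(s,\xi)=\int_\R e^{i\lambda s}\,\frac{\tilde f(-\lambda,\xi)}{c(-\lambda)}\,d\lambda
$$
defines a bounded operator $\RR:L^2(X)\to L^2(\R\times\partial X)$.

\begin{lemma}\label{radiation}
Let $f\in L^2(X)$ and $U(t)=\cos(t\sqrt H)f$. For every $R$,
$$
\lim_{t\to\infty}\|U(t)\|_{L^2(r>t+R)}=\tfrac12C_0A_\infty^{1/2}\|\RR f\|_{L^2(s>R)} .
$$
\end{lemma}

\noindent{\bf Proof:} By density we may assume that $f\in C_c^\infty(B(R_0))$. For $x=(r,\theta)$ with $r$ large, put
$$
I(\lambda,x)=e^{-(i\lambda-\rho)r}\int_Xf(y)\Phi_\lambda(d(x,y))\,dy .
$$
The inversion formula and (\ref{proj}) give
$$
e^{\rho r}U(t,x)=\frac{C_0}2\int_\R\big(e^{i\lambda(r-t)}+e^{i\lambda(r+t)}\big)\frac{I(\lambda,x)}{c(-\lambda)}\,d\lambda .
$$
By (\ref{jost}), $I(\lambda,x)\to\tilde f(-\lambda,\theta)$ as $r\to\infty$. Replacing $f$ by $(1+H)^jf$ multiplies $I$ by $(1+\lambda^2)^j$, so $I$ decreases rapidly in $\lambda$, uniformly in $x$. By dominated convergence and the Riemann-Lebesgue lemma, $e^{\rho r}U(t,x)$ converges boundedly to $\frac12C_0\RR f(s,\theta)$ when $r=t+s$ and $t\to\infty$. By finite propagation speed it vanishes for $s>R_0$. Integrating its square over $s>R$ proves the lemma. $\diamond$

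\begin{theorem}\label{nonrad}
Let $f\in L^2(X)$ and $R\geq0$. If $\RR f=0$ for $s>R$, then $f=0$ outside $B(R)$.
\end{theorem}

\noindent{\bf Proof:} We are free to increase $R$ by an arbitrarily small amount, and will do so several times. After convolving $f$ with a radial approximate identity, we may assume that $R>0$ and that every $H^jf$ lies in $L^2(X)$ and satisfies the hypothesis. Then $w=A^{1/2}\cos(t\sqrt H)f$ is smooth for $r>0$ and even in $t$, and
$$
w_{rr}-w_{tt}=(L+q)w .
$$
Put $\NN=\|w\|^2+\|w_t\|^2+\|w_r\|^2+\ell(w)$. By the spectral theorem, $\int_R^\infty\NN\,dr$ is bounded in $t$. Caccioppoli's inequality in space and the Sobolev inequality in time give, for $r\geq R+2\eta$,
\begin{equation}\label{local}
\int_{r-\eta}^{r+\eta}\NN(t,\cdot)\leq C_\eta\int_{t-\eta}^{t+\eta}\int_{r-2\eta}^{r+2\eta}\sum_{j=0}^2\|\partial_t^{2j}w\|^2 .
\end{equation}
The function $\partial_t^{2j}w$ corresponds to $(-H)^jf$. So Lemma \ref{radiation} and (\ref{local}) show, after increasing $R$, that
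\begin{equation}\label{zero}
\int_{R+|t|}^\infty\NN(t,r)\,dr\to0\qquad\hbox{as }t\to\pm\infty .
\end{equation}

\medskip

\noindent{\it Step 1: exponential decay.} Put $\mu=r+t$ and $\nu=r-t$, so that $4w_{\mu\nu}=(L+q)w$. Then
\begin{equation}\label{identity}
\partial_\nu\big(4\|w_\mu\|^2\big)-\partial_\mu\big(\ell(w)\big)=-\tfrac12\dot\ell(w)+2q\Re\langle w,w_\mu\rangle .
\end{equation}
Let $D=\{\mu>\mu_0,\ \nu>\nu_0\}$, where $\mu_0,\nu_0\geq R$. On $D$ we have $r\geq\max(|t|,\mu_0/2)$, so (\ref{density}) gives $\iint_D|q|\NN\leq Ce^{-c_0\mu_0/4}$. Subtracting from (\ref{identity}) the same identity with $\mu$ and $\nu$ interchanged gives the usual energy identity. It shows that $\ell(w)$ is integrable over the two sides of $D$.

Integrate (\ref{identity}) over $D\cap\{|t|<T\}$. By (\ref{zero}), the terms on $t=\pm T$ tend to zero as $T\to\infty$. Using (\ref{mono}) we obtain
\begin{equation}\label{redshift}
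4\int_{\mu_0}^\infty\|w_\mu(\mu,\nu_0)\|^2d\mu+a\iint_D\ell(w)\,d\mu\,d\nu
\leq\int_{\nu_0}^\infty\ell(w)(\mu_0,\nu)\,d\nu+Ce^{-c_0\mu_0/4}.
\end{equation}
Let $M(\mu_0)$ be the double integral for $\nu_0=R$. It is finite, and $M'+aM\leq Ce^{-c_0\mu_0/4}$. Hence $M(\mu_0)\leq Ce^{-2\kappa\mu_0}$ for some $\kappa\in(0,c_0/8]$.

Averaging (\ref{redshift}) over $\mu_0$ in an interval of length one now gives
$$
\int_{\mu_0}^\infty\|w_\mu(\mu,\nu_0)\|^2d\mu\leq Ce^{-2\kappa\mu_0}\qquad(\mu_0\geq R+1),
$$
uniformly in $\nu_0\geq R$. So $w(\mu,\nu_0)$ converges in $L^2(\partial X)$ as $\mu\to\infty$, uniformly in $\nu_0$, with error $O(e^{-\kappa\mu})$. The limit is zero by (\ref{zero}). Since $w$ is even in $t$, we get $\|w\|\leq Ce^{-\kappa r}$ for $r\geq R+|t|$. The same argument applies to $\partial_t^{2j}w$. By (\ref{local}), after increasing $R$,
\begin{equation}\label{decay}
\iint_{r>R+|t|}e^{\kappa r}\NN\,dr\,dt<\infty .
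\end{equation}

\medskip

\noindent{\it Step 2: vanishing near infinity.} Choose $\epsilon>0$ with $2\epsilon\leq\min(a,\kappa)$, and introduce the real coordinates
$$
y=e^{-\epsilon r}\cosh\epsilon t,\qquad z=e^{-\epsilon r}\sinh\epsilon t .
$$
The triangle $\Sigma=\{|z|<y<\frac12e^{-\epsilon R}\}$ lies in the region $r>R+|t|$. Since $\partial_r^2-\partial_t^2=\epsilon^2e^{-2\epsilon r}(\partial_y^2-\partial_z^2)$, the equation on $\Sigma$ is
$$
(\partial_y^2-\LL)w=\epsilon^{-2}e^{2\epsilon r}q\,w,\qquad \LL=\partial_z^2+\epsilon^{-2}e^{2\epsilon r}L_r .
$$
The coefficient on the right is bounded. The operator $\LL$ is symmetric for $dz\,d\theta$. As $e^{-2\epsilon r}=y^2-z^2$, we have $\partial_yr<0$, so (\ref{mono}) gives $\partial_y\LL\geq0$.

Let $\varphi=\tau(1-y)^2/2$ with $\tau>0$. Then $e^\varphi(\partial_y^2-\LL)e^{-\varphi}=S_++S_-$, where
$$
S_+=\partial_y^2+\varphi'^2-\LL,\qquad S_-=-2\varphi'\partial_y-\tau
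$$
are symmetric and antisymmetric respectively. Since $\varphi'\leq-\tau/2$ on $\Sigma$,
$$
[S_+,S_-]=-4\tau\partial_y^2+4\tau\varphi'^2-2\varphi'\,(\partial_y\LL)\geq\tau^3 .
$$
Hence, for $v\in C_c^\infty(\Sigma\times\partial X)$,
\begin{equation}\label{carleman}
\tau^3\iint_\Sigma e^{2\varphi}\|v\|^2dy\,dz\leq\iint_\Sigma e^{2\varphi}\|(\partial_y^2-\LL)v\|^2dy\,dz .
\end{equation}

Fix $y_1<\frac12e^{-\epsilon R}$, and apply (\ref{carleman}) to $v=\chi_1(y)\chi_2(r-j)w$. Here $\chi_1$ equals $1$ for $y\leq y_1$ and vanishes near $\frac12e^{-\epsilon R}$, while $\chi_2$ equals $1$ on $(-\infty,0]$ and vanishes on $[1,\infty)$. The terms containing derivatives of the cutoffs have norm at most $Ce^{2\epsilon r}\NN^{1/2}$. As $dy\,dz=\epsilon^2e^{-2\epsilon r}dr\,dt$, this bound is square integrable by (\ref{decay}). So the terms coming from $\chi_2$ disappear as $j\to\infty$. For large $\tau$ we absorb the bounded potential and get
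$$
\tau^3\iint_\Sigma e^{2\varphi}\|\chi_1w\|^2dy\,dz\leq Ce^{2\varphi(y_1)} .
$$
Letting $\tau\to\infty$ shows that $w=0$ for $y<y_1$. Thus $w=0$ on $\Sigma$.

\medskip

\noindent{\it Step 3: the sharp radius.} We have shown that $w=0$ where $2\cosh\epsilon t<e^{\epsilon(r-R)}$. Given $\eta>0$, this region contains $\{r>r_1,\ |t|<r_1-R-\eta\}$ for all large $r_1$. By (U3), $f=0$ for $r>R+\eta$. $\diamond$

\subsection{Proofs of Theorems \ref{pw} and \ref{support}}

\mbox{}

\medskip

\noindent{\bf Proof of Theorem \ref{support}:} Since $p<2$, H\"older's inequality gives
$$
\int_{\partial X}\int_X|f|e^{-\rho B_\xi}\,dx\,d\xi=\int_X|f|\phi_0(r)\,dx<\infty .
$$
Let $h_\xi(t)$ be the integral of $f$ over $\{B_\xi=t\}$. For almost every $\xi$, the function $e^{-\rho t}h_\xi(t)$ is integrable and supported in $[-R,\infty)$. Hence $\tilde f(-\lambda,\xi)=\int e^{(i\lambda-\rho)t}h_\xi(t)dt$ is holomorphic in the upper half-plane, continuous on its closure, and bounded there by $C_\xi e^{R\Im\lambda}$.

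Let $k\in C_c^\infty(B(\eta))$ be radial. Then $f*k\in L^p\cap L^2$. Its $L^2$ Fourier transform is $\tilde f\hat k$, as one sees by approximating $f$ in $L^p$. Shifting the contour upwards in the definition of $\RR$ gives $\RR(f*k)=0$ for $s>R+\eta$. By Theorem \ref{nonrad}, $f*k$ vanishes outside $B(R+\eta)$. Now let $k$ run through an approximate identity. $\diamond$

\begin{lemma}\label{onto}
The Fourier transform maps $L^2(X)$ onto $L^2((0,\infty)\times\partial X,|c|^{-2}d\lambda\,d\xi)$.
\end{lemma}

\noindent{\bf Proof:} The range is closed. Suppose that $\Psi$ is orthogonal to it, and let $f\in C_c^\infty(X)$. The integrable function $\langle\Psi(\lambda),\tilde f(\lambda)\rangle|c(\lambda)|^{-2}$ annihilates $\hat k$ for every radial $k\in C_c^\infty(X)$. These functions $\hat k$ are dense in $C_0([0,\infty))$ by the Stone-Weierstrass theorem. So for almost every $\lambda$,
$$
0=\langle\Psi(\lambda),\tilde f(\lambda)\rangle=\int_X\bar f\;\PP_\lambda\Psi(\lambda) .
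$$
Using a countable dense set of $f$, we get $\PP_\lambda\Psi(\lambda)=0$ for almost every $\lambda$. Then $\Psi=0$ by Proposition \ref{inj}. $\diamond$

\medskip

\noindent{\bf Proof of Theorem \ref{pw}:} Condition (1) is necessary because $|B_\xi|\leq R$ on $B(R)$ and $H^jf$ has transform $\lambda^{2j}\tilde f$. Condition (2) is necessary by (\ref{proj}). Injectivity follows from the inversion formula.

Let $\psi$ satisfy (1) and (2). By Lemma \ref{onto} there is $f\in L^2(X)$ with $\tilde f(\lambda)=\psi(\lambda)$ for almost every $\lambda>0$. The identity $\PP_\lambda\tilde f(\lambda)=\PP_{-\lambda}\tilde f(-\lambda)$ passes from $C_c^\infty(X)$ to $L^2(X)$ for almost every $\lambda$. Comparing it with (2) and using Proposition \ref{inj}, we get $\tilde f(\lambda)=\psi(\lambda)$ for almost every $\lambda<0$ as well.

By (1) we may shift the contour to see that $\RR f=0$ for $s>R$. So $f$ is supported in $\overline{B(R)}$ by Theorem \ref{nonrad}. Then $\tilde f$ is entire, and therefore equals $\psi$. Finally, (1) and the Plancherel formula show that every distribution $H^jf$ lies in $L^2(X)$, so $f$ is smooth. $\diamond$

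\section{The Poisson transform}

In this section $X$ may be of either type.

\subsection{A monotone quantity}

\begin{lemma}\label{kato}
Let $0<\delta\leq a$, and let $w$ solve (\ref{ode}) on $[r_1,r_2]$. Let $\zeta(r)$ be a smooth function with $\Re\zeta>0$ such that $m=\zeta^2-\sigma^2$ is real and positive, and
\begin{equation}\label{conditions}
m'\geq-\delta m/2,\qquad(|\zeta'|+|q|)^2\leq\delta m\Re\zeta .
\end{equation}
Put $v=\exp(\int_{r_1}^r\zeta)\,w$ and $E=\|v'\|^2+m\|v\|^2-\ell(v)$. Then
$$
E'+\delta E\geq\tfrac14\delta m\|v\|^2 .
$$
\end{lemma}

\noindent{\bf Proof:} The equation for $v$ is $v''+mv-Lv=2\zeta v'+(\zeta'+q)v$. Therefore
$$
E'=4\Re\zeta\,\|v'\|^2+2\Re\langle(\zeta'+q)v,v'\rangle+m'\|v\|^2-\dot\ell(v).
$$
By (\ref{conditions}), the first two terms add up to at least $-\frac14\delta m\|v\|^2$, and $m'+\delta m\geq\frac12\delta m$. By (\ref{mono}), $-\dot\ell-\delta\ell\geq0$. $\diamond$

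\medskip

We use the following weights. Choose $m_0>0$ with $\Re\sqrt{m_0+\sigma^2}=\Re\sigma+\delta$. For $m\geq m_0$, the number $\zeta=\sqrt{m+\sigma^2}$ satisfies $\Re\zeta\geq\Re\sigma+\delta$ and $|\zeta|^2\geq c_1m$, for some $c_1\in(0,1]$. In type (N) we take $c_1=1$. Put $\epsilon=\delta\sqrt{c_1}/4$ and, for $k\geq0$,
$$
m(r)=m_0+k^2e^{-2\epsilon r}.
$$
Then $m'\geq-\delta m/2$ and $4|\zeta'|^2\leq\delta m\Re\zeta$. So (\ref{conditions}) holds for all $k$ wherever
$$
4|q|^2\leq\delta m_0(\Re\sigma+\delta).
$$
In type (H) this is true for large $r$, since $q\to0$. In type (N) the right side is at least $2\delta^2\sigma^2$, so it is true on any given region $r\geq r_1>0$ once $\sigma$ is large.

From $2(\Re\zeta)^2=|\zeta^2|+\Re(\zeta^2)$ we get
\begin{equation}\label{slope}
ke^{-\epsilon r}-|\sigma|\leq\Re\zeta\leq\Re\sigma+\delta+ke^{-\epsilon r}.
\end{equation}
Let $\omega>0$ satisfy $\omega'/\omega=\Re\zeta+\delta/2$. Integrating the inequality of Lemma \ref{kato} gives
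\begin{equation}\label{three}
\Big(\int_{r_1}^{r_2}\omega^2\|w\|^2dr\Big)^{1/2}\leq C(1+|\sigma|+k)\big(\omega(r_1)N(r_1)+\omega(r_2)N(r_2)\big),
\end{equation}
where $C$ depends only on $\delta$ and on a lower bound for $m_0$.

\subsection{A three spheres inequality at infinity}

For the rest of this section fix $\delta=\min(a,\alpha/6)$. In type (N), choose $\sigma_0$ so large that, for $\sigma\geq\sigma_0$, Proposition \ref{green} holds with $\delta_0\leq\delta$ and (\ref{conditions}) holds on $r\geq1$. Constants may now depend on $\sigma$.

\begin{prop}\label{stability}
Given $R>0$ and $\vartheta\in(0,1)$, there are $R'>R$ and $C$ such that, for all $f\in L^2(B(R))$,
$$
\|Gf\|_{L^2(R'<r<R'+3)}\leq C\|f\|_2^\vartheta\,\|\FF f\|^{1-\vartheta}.
$$
Moreover, there is $f^\sharp\in L^2(B(R'+3))$ whose norm satisfies the same bound, and such that $\int fv=\int f^\sharp v$ for all $v\in\EE$.
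\end{prop}

\noindent{\bf Proof:} Fix $r_1\geq R+1$ such that (\ref{conditions}) holds for $r\geq r_1$. Let $R'\geq r_1+1$, to be chosen at the end. Constants $C$ may depend on $R'$. Put $u=Gf$, $F=\FF f$ and $M=\|u\|_{L^2(R'<r<R'+3)}$.

Let $\chi(r)$ be smooth, equal to $0$ for $r\leq R'+1$ and to $1$ for $r\geq R'+2$, and put $f^\sharp=-P(\chi u)$. Interior estimates give $\|f^\sharp\|_2\leq CM$. We have $f-f^\sharp=-P((1-\chi)u)$, and $(1-\chi)u$ has compact support. So $f-f^\sharp$ annihilates $\EE$, $\FF f^\sharp=F$, and $Gf^\sharp=\chi u$. It remains to estimate $M$. By homogeneity we may assume that $M=1$, and then $\|f\|_2\geq1/C$.

By (\ref{holder}) applied to $f^\sharp$, we have $\|F\|_{C^\beta}\leq C$. Hence
$$
\|F\|_\infty\leq C\|F\|^\gamma,\qquad\gamma=2\beta/(2\beta+n-1).
$$
Put $c_2=e^{-\epsilon(r_1+1)}$ and $\eta=e^{-\epsilon R'}/\epsilon$. By (\ref{slope}),
$$
\frac{\omega(r_1)}{\omega(R')}\leq Ce^{-c_2k},\qquad\frac{\omega(r_2)}{\omega(R')}\leq e^{\eta k+(\Re\sigma+2\delta)r_2}.
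$$
In (\ref{three}) we use $N(r_1)\leq C\|f\|_2$, and we bound $N(r_2)$ by applying (\ref{far}) to $f^\sharp$. For all $k\geq0$, and all $r_2$ larger than a constant depending on $R'$, this gives
$$
1\leq C(1+k)\Big(e^{-c_2k}\|f\|_2+e^{\eta k}e^{3\delta r_2}\big(\|F\|_\infty+e^{-\alpha r_2}\big)\Big).
$$
Choose $r_2$ so that $e^{-\alpha r_2}$ is a small fixed multiple of $\|F\|_\infty$; if $F=0$, let $r_2\to\infty$. Since $3\delta\leq\alpha/2$, we obtain
$$
1\leq Ce^{-c_2k/2}\|f\|_2+Ce^{2\eta k}\|F\|^{\gamma/2}.
$$
Choose $k$ so that $e^{c_2k/2}$ is a large fixed multiple of $\|f\|_2$. The first term is then at most $1/2$, and we find
$$
1\leq C\|f\|_2^{8\eta/(c_2\gamma)}\|F\| .
$$
The numbers $c_2$ and $\gamma$ do not depend on $R'$, while $\eta\to0$ as $R'\to\infty$. It suffices to choose $R'$ with $8\eta/(c_2\gamma)\leq\vartheta/(1-\vartheta)$. $\diamond$

\subsection{Expansion of eigenfunctions}

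The operator $\PP:L^2(\partial X)\to L^2(B(1))$ is compact. It is injective by Proposition \ref{inj} and (U1). So there are an orthonormal basis $(Y_j)$ of $L^2(\partial X)$, orthonormal functions $u_j\in L^2(B(1))$, and numbers $s_1\geq s_2\geq\dots>0$ such that
$$
\PP Y_j=s_ju_j\ \hbox{ on }B(1),\qquad\FF\bar u_j=s_j\overline{Y_j}.
$$

\begin{lemma}\label{singular}
There is $C>1$ such that
$$
\exp(-Cj^{1/(n-1)})\leq s_j\leq C\exp(-j^{1/(n-1)}/C).
$$
\end{lemma}

\noindent{\bf Proof:} In normal coordinates at $o$, the first nonzero Taylor term of an element of $\EE$ is a harmonic polynomial. So the $T$ for which $\PP T$ vanishes to order $k$ at $o$ form a subspace of codimension at most $Ck^{n-1}$. On this subspace (U2) and (U1) give $\|\PP T\|_{L^2(B(1))}\leq Ce^{-k/C}\|T\|$. The upper bound follows by the min-max principle.

For the lower bound, let $u$ be the single layer potential, with kernel $G$, of a smooth density $h$ on the sphere $S=\{r=1/2\}$. It is smooth up to $S$ from outside, and $h\mapsto u|_S$ is an elliptic pseudodifferential operator of order $-1$ \cite[Chapter 7]{Tay}. Let $h$ range over the sums of spherical harmonics of degree at most $k$ which are orthogonal to the finite-dimensional kernel of this operator. For large $k$ this space has dimension at least $k^{n-1}/C$, and on it
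$$
\|u\|_{H^1(S)}\leq C\|h\|\leq Ck\|h\|_{H^{-1}(S)}\leq Ck\|u\|_{L^2(S)} .
$$

Let $R'$ be given by Proposition \ref{stability} for $R=1$ and $\vartheta=1/2$. Apply Lemma \ref{kato} on $[1/2,R'+3]$ with $m$ constant, equal to a large multiple of $k^2$. Then (\ref{conditions}) holds, and $E(1/2)\geq\|h\|^2$. Since $e^{\delta r}E$ is nondecreasing, we get $N(r)\geq e^{-Ck}\|h\|$ on this interval. By interior estimates,
$$
\|u\|_{L^2(R'<r<R'+3)}\geq e^{-Ck}\|h\| .
$$
Let $\chi(r)$ be smooth, equal to $0$ for $r\leq2/3$ and to $1$ for $r\geq3/4$, and put $f=-P(\chi u)$. Then $f\in L^2(B(1))$, $\|f\|_2\leq C\|h\|$ and $Gf=\chi u$. Proposition \ref{stability} gives $\|\FF f\|\geq e^{-Ck}\|h\|$. So $h\mapsto f$ is injective, and $\|\FF f\|\geq e^{-Ck}\|f\|_2$ on its image. The lower bound follows by the min-max principle. $\diamond$

\medskip

\noindent{\bf Proof of Theorem \ref{poisson}:} For each $R>1$, (U1) gives $\|\PP Y_j\|_{L^2(B(R))}\leq Cs_j^\tau$ with $\tau=\tau(R)>0$. By Lemma \ref{singular}, if $(a_j)$ satisfies (\ref{hyper}) then $\sum a_j\PP Y_j$ converges locally in $L^2$. By ellipticity it converges in $C^\infty(X)$, to an element of $\EE$. The coefficients are determined by the sum, since the $u_j$ are orthonormal.

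Conversely, let $u\in\EE$ and put $a_j=s_j^{-1}\int_{B(1)}u\bar u_j$. Apply Proposition \ref{stability} to $f=\bar u_j/s_j$, for which $\|f\|_2=1/s_j$ and $\|\FF f\|=1$. For every $\vartheta\in(0,1)$ we get
$$
|a_j|=\Big|\int f^\sharp u\Big|\leq C_\vartheta s_j^{-\vartheta}\|u\|_{L^2(B(R'+3))},
$$
where $R'$ depends on $\vartheta$ but not on $j$. By Lemma \ref{singular}, $(a_j)$ satisfies (\ref{hyper}).

The function $v=u-\sum a_j\PP Y_j$ therefore belongs to $\EE$, and on $B(1)$ it is orthogonal to every $u_j$. So $f=\bar v\,1_{B(1)}$ satisfies $\FF f=0$. Proposition \ref{stability} gives $f^\sharp=0$, and hence $\int_{B(1)}|v|^2=\int fv=0$. By (U1), $v=0$ on $X$. $\diamond$

\section{Supports in variable curvature}

\noindent{\bf Proof of Theorem \ref{type}:} Let $R_f>0$ be the maximum of $r$ on the support of $f$. The Li-Yau inequality \cite{LY}, applied to the positive solution $e^{\sigma^2t}e(x,\xi)$ of the heat equation, gives
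$$
|\nabla_x\log e(x,\xi)|^2\leq(1+\eta)\sigma^2+C_\eta
$$
for every $\eta>0$. As $e(o,\xi)=1$, the upper limit in the theorem is at most $R_f$.

Suppose that it is smaller. Then there is $R\in(0,R_f)$ with $\|\FF_\sigma f\|_\infty\leq e^{\sigma R}$ for all large $\sigma$. Let $u_\sigma=(\sigma^2-\Delta)^{-1}f$ and $w=J^{1/2}u_\sigma$. Constants below are independent of $\sigma$. By (\ref{far}) and the last part of Proposition \ref{green}, there is $C_1$ such that, at $r_2=C_1\sigma$,
$$
N(r_2)\leq\sigma^Ce^{-\sigma(r_2-R)} .
$$

Choose $\delta\in(0,a]$ with $2\delta C_1\leq(R_f-R)/3$, and use the weights of section 6.1 with this $\delta$ and with $k=\sigma$. Thus $\zeta^2=(\sigma+\delta)^2+\sigma^2e^{-2\epsilon r}$. The function
$$
h(r)=\int_r^\infty\big(\sqrt{1+e^{-2\epsilon s}}-1\big)\,ds
$$
decreases strictly to zero, and we can normalize $\omega$ so that
$$
e^{\sigma(r-h(r))}\leq\omega(r)\leq e^{\sigma(r-h(r))+2\delta r}.
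$$
Fix $r_3>R_f$ with $h(r_3)\leq(R_f-R)/3$. Then fix $r_1\in(R_f,r_3)$ so close to $R_f$ that $r_1-h(r_1)+h(r_3)<R_f$. Since $\|u_\sigma\|_2\leq\sigma^{-2}\|f\|_2$, interior estimates give $N(r_1)\leq\sigma^C$. For large $\sigma$, (\ref{three}) now yields
$$
e^{\sigma r_3}\|u_\sigma\|_{L^2(\Omega)}\leq\sigma^C\big(e^{\sigma(r_1-h(r_1)+h(r_3))}+e^{\sigma(R+2\delta C_1+h(r_3))}\big),
$$
where $\Omega=\{r_3<r<r_3+1\}$. Both exponents in the parentheses are less than $\sigma R_f$. Hence, for some $R_2\in(0,R_f)$,
$$
\sigma\|u_\sigma\|_{L^2(\Omega)}=O(e^{-\sigma(r_3-R_2)}).
$$

Let $U(t)=\cos(t\sqrt{-\Delta})f$, so that $\sigma u_\sigma=\int_0^\infty e^{-\sigma t}U(t)dt$. A bounded continuous function whose Laplace transform is $O(e^{-\sigma T})$ along the positive real axis vanishes on $[0,T]$, by the Phragm\'en-Lindel\"of principle. Since $U$ is even, it therefore vanishes on $\Omega$ for $|t|<r_3-R_2$. By (U3), $f=0$ for $R_2<r<r_3$. This contradicts the definition of $R_f$. $\diamond$

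\end{document}
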